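\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\qedsymbol}{$\blacktriangle$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}

\title{On chains of irreducible retracts of multary quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A retract of an $r$-ary quasigroup $Q$ is obtained by fixing some variables in the equation $x_0=Q(x_1,\dots,x_r)$. The quasigroup is irreducible if it is not a repetition-free composition of quasigroups of smaller arity, in any order of the arguments. By theorems of Krotov and of Krotov and Potapov, an irreducible $Q$ has an irreducible retract of arity $r-1$ or $r-2$. We prove that every irreducible $m$-ary retract of an irreducible $Q$, $2\le m<r$, extends up to equivalence to an irreducible $(m+1)$-ary retract, except in exactly four situations. In those situations it extends to an irreducible $(m+2)$-ary retract. The order is arbitrary. It follows that for each $r\ge7$ there are exactly four possible sets of arities of irreducible retracts, and each of them contains $r-2$.
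\end{abstract}

\section{Introduction.}

Inductive arguments about multary quasigroups, such as the description of those of order $4$ in \cite{KP4}, need irreducible retracts of a given irreducible quasigroup. The known tests \cite{Kro,KP} concern an irreducible retract of the largest arity. Here we start from an arbitrary irreducible retract and determine when it can be enlarged by one variable.

\begin{definition}[quasigroup, size]
Let $\Sigma$ be a nonempty set, possibly infinite, and let $V$ be a set of $n$ variables. A \emph{multary quasigroup} of \emph{order} $|\Sigma|$ and \emph{size} $n$ is a predicate $M\langle\cdot\rangle$ on $\Sigma^V$ such that any values of any $n-1$ variables extend to exactly one solution. Solving for one variable gives an operation of \emph{arity} $n-1$.
\end{definition}

\begin{definition}[retract, equivalent]
For $X\subseteq V$, an \emph{$X$-retract} of $M$ is obtained by fixing the variables outside $X$. We allow $X=V$. Two quasigroups are \emph{equivalent} if they differ by a renaming of the variables and an isotopy, that is, a bijective change of the values of each variable.
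\end{definition}

\begin{definition}[reducible]
A set $A\subset V$ is \emph{separable} in $M$ if
$M\langle\bar x\rangle\Leftrightarrow g(\bar x_A)=h(\bar x_{V\setminus A})$
for some quasigroup operations $g,h$. We call $M$ \emph{reducible} if some $A$ with $2\le|A|\le n-2$ is separable, and \emph{irreducible} otherwise.
\end{definition}

Let $K$ be a largest irreducible proper retract of $M$, and let $k$ be its size. Krotov \cite[Theorem~1]{Kro} proved that if $4\le k\le n-3$, then
\begin{equation}\label{e:kro}
M\langle\bar z\rangle\Leftrightarrow K\langle q^1(\bar z^1),\dots,q^k(\bar z^k)\rangle,
\end{equation}
where the $q^i$ are quasigroups and the $\bar z^i$ partition the variables. Krotov and Potapov \cite[Theorem~1]{KP} then proved that an irreducible $M$ of size $n\ge5$ has an irreducible retract of size $n-1$ or $n-2$, and one of size $n-1$ if its order is prime. Size $n-1$ can be missing \cite{KroEx}. We remove both the maximality of $K$ and the bounds on $k$.

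\begin{definition}[extendable]
An irreducible retract $K$ of size $k$ is \emph{$s$-extendable} in $M$ if some irreducible retract of $M$ of size $k+s$ has a retract equivalent to $K$.
\end{definition}

\begin{definition}[ring]
$M$ is a \emph{ring} if its variables can be placed on a cycle so that fixing any variable, by any value, makes the pair of its neighbours separable.
\end{definition}

\begin{definition}[tournament product]
Let $G$ be a group whose commutators $[x,y]=xyx^{-1}y^{-1}$ are central, and let $G'$ be its commutator subgroup. For a tournament $T$ on $\{1,\dots,r\}$ put
\[
F_{G,T}(x_1,\dots,x_r)=x_1\cdots x_r\prod_{i<j,\ j\to i}[x_j,x_i].
\]
For odd $N$, the \emph{circular} tournament on $\Z_N$ has $i\to j$ when $j-i\in\{1,3,\dots,N-2\}$.
\end{definition}

Thus $F_{G,T}$ multiplies each two arguments in the order given by their arc. Swapping two consecutive labels shows that it does not depend on the numbering of the vertices. It is a quasigroup, since an unknown argument is determined modulo $G'$, and this determines all the commutators.

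\begin{theorem}\label{th}
Let $M$ be an irreducible multary quasigroup of size $n$, and let $K$ be an irreducible retract of size $k$, where $3\le k<n$. Then $K$ fails to be $1$-extendable if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $k=3$, and all retracts of $M$ of size $4$ are reducible;
\item[\rm(b)] $n-k$ is even, and $M$ is a ring;
\item[\rm(c)] $k$ is even, and $M$ is equivalent to $F_{G,T}$ with $T$ circular;
\item[\rm(d)] $k=4$, and $M$ is equivalent to $F_{G,T}$ with $G'$ of exponent $2$.
\end{itemize}
In each of these cases $K$ is $2$-extendable.
\end{theorem}

The first corollary contains the theorem of \cite{Kro}.

\begin{corollary}\label{c:dec}
Let $M$ be any multary quasigroup, and let $K$ be an irreducible retract of size $k\ge4$ that is not $1$-extendable. Then
$M\langle\bar z\rangle\Leftrightarrow W\langle q^1(\bar z^1),\dots,q^l(\bar z^l)\rangle$
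as in \eqref{e:kro}, where either $W=K$, or $W$ is an irreducible retract that satisfies one of {\rm(b)--(d)} in place of $M$. If $K$ is not $2$-extendable either, then $W=K$.
\end{corollary}

\begin{corollary}\label{c:chain}
Let $M$ and $K$ be as in Theorem~\ref{th}. Suppose that the order is prime, or that $k\ge4$ and $M$ is neither a ring nor equivalent to a tournament product. Then there are irreducible $K_k,K_{k+1},\dots,K_n=M$, each a retract of the next, such that $K_i$ has size $i$ and $K_k$ is equivalent to $K$.
\end{corollary}

\begin{corollary}\label{c:spec}
For an irreducible $r$-ary quasigroup, $r\ge4$, the arities $m\ge2$ of irreducible retracts form one of the sets
\[
I=\{2,3,\dots,r\},\qquad I\setminus\{3\},\qquad I\setminus\{4\},\qquad
\{2\}\cup\{m\in I: m\equiv r \bmod 2\}.
\]
All four occur for every $r\ge5$. In particular, for $r\ge7$ there is always an irreducible $(r-2)$-ary retract, and this fails for $r=5$ and $r=6$.
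\end{corollary}

\begin{remark}
Theorem~\ref{th} is modelled on the theorems of Chudnovsky and Seymour \cite{CS} for prime graphs and of Liu \cite{Liu} for prime tournaments, which refine \cite{ER,ST}. The plan of enlarging an obstruction two elements at a time comes from these works, and chains of cyclic triples appear in \cite{Liu}. Proposition~\ref{p:base} is essentially Propositions~1, 2 and~4 of \cite{Kro}. Proposition~\ref{p:two} adapts \cite{ER} and an argument for switching classes of graphs in \cite{KroSw}. The cycle in Proposition~\ref{p:wheel} was used for weighted graphs in \cite{BK}. Proposition~\ref{p:three} follows Gallai's treatment \cite{Gal} of edge colourings without three-coloured triangles.
\end{remark}

\begin{remark}
The exceptions (c) and (d) are given by formulas, whereas (a) and (b) are given by conditions. We do not list all quasigroups that satisfy those two conditions. All four cases occur; see Appendix~A.
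\end{remark}

Section~\ref{s:aux} translates reducibility into a relation between sets of variables. Section~\ref{s:proof} proves the theorem in a sequence of propositions, and Section~\ref{s:cor} derives the corollaries. Appendix~B collects the notation.

\section{Auxiliary statements.}\label{s:aux}

We write $X+y$ and $X-y$ for $X\cup\{y\}$ and $X\setminus\{y\}$. For disjoint $A,B\subseteq V$, the notation $A\mid B$ means that \emph{every} $(A\cup B)$-retract $L$ of $M$ satisfies
\begin{equation}\label{e:rect}
L\langle p,q\rangle,\ L\langle p',q\rangle,\ L\langle p,q'\rangle
\ \Longrightarrow\ L\langle p',q'\rangle
\qquad(p,p'\in\Sigma^A,\ q,q'\in\Sigma^B).
\end{equation}
This relation is symmetric, passes to subsets, and holds if $|A|\le1$. We often omit braces and commas, so that $13\mid45$ means $\{1,3\}\mid\{4,5\}$.

\begin{lemma}\label{l:glue}
{\rm(i)} For nonempty $A,B$, a retract $L$ satisfies \eqref{e:rect} if and only if $A$ is separable in $L$.

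{\rm(ii) (Gluing.)} If $A\mid B$, $A\mid B'$ and $B\cap B'\ne\emptyset$, then $A\mid B\cup B'$.

{\rm(iii)} If $xy\mid R$ and $A,B\subseteq R$ are disjoint, then $A+x\mid B$ if and only if $A+y\mid B$.
\end{lemma}

\begin{proof}
Choose $b\in B$ and solve for it: $x_b=f(\bar x_A,\bar u)$, where $\bar u$ lists the remaining variables. Let $P_{\bar u}$ be the partition of $\Sigma^A$ into the level sets of $f(\cdot,\bar u)$. Then $A\mid B$ says exactly that $P_{\bar u}$ does not depend on the coordinates in $B-b$. Taking $b\in B\cap B'$ gives (ii).

For (i), take $M=L$. If $P_{\bar u}$ is constant, then $f(\bar x_A,\bar u)=f'(f(\bar x_A,\bar u_0),\bar u)$ for a fixed $\bar u_0$ and a quasigroup $f'$. Inverting $f'$ in its first argument separates $A$. The converse is clear. For (iii), glue either relation with $xy\mid B$.
\end{proof}

A \emph{split} of $X\subseteq V$ is a partition $X=A\cup B$ with $|A|,|B|\ge2$ and $A\mid B$. A set with no split is \emph{prime}. So $V$ is prime exactly when $M$ is irreducible, and $X$ is prime whenever some $X$-retract is irreducible.

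Let $X$ be prime, $|X|\ge4$, and $y\notin X$. A \emph{twin} of $y$ in $X$ is an element $x\in X$ with $xy\mid X-x$. Then $X-x+y$ is prime by Lemma~\ref{l:glue}(iii); we call the passage to this set an \emph{exchange}. For $x'\in X-x$, the pair $\{x,y\}$ splits $X-x'+y$. Hence a twin, if it exists, is the unique $x\in X$ for which $X-x+y$ is prime.

A \emph{wheel} is a set $Y\subseteq V$ consisting of a \emph{rim}, labelled by $\Z_N$, and at most one further element, the \emph{hub}, such that
\begin{equation}\label{e:wheel}
\{i-1,i+1\}\mid Y\setminus\{i-1,i,i+1\}\qquad(i\in\Z_N).
\end{equation}
A hub is allowed only for odd $N$. Thus $M$ is a ring exactly when $V$ is a wheel without a hub. Put $Y_i=Y\setminus\{i,i+1\}$.

\begin{lemma}\label{l:wheel}
Let $Y$ be a wheel.

{\rm(i)} If $0<2s<N$, then $\{i,i+2s\}\mid Y\setminus\{i,i+1,\dots,i+2s\}$.

{\rm(ii)} A prime subset of $Y$ with at least four elements omits an even number of rim elements.

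{\rm(iii)} If $Y$ is prime and $|Y|\ge6$, then $Y_i$, with the inherited cyclic order, is a prime wheel.

{\rm(iv)} If $Y$ is prime and $|Y|=5$, the only relations $ab\mid cd$ in $Y$ are those in \eqref{e:wheel}.
\end{lemma}

\begin{proof}
(i) follows by gluing. If a subset as in (ii) omits an odd number of rim elements, then it has a gap of odd length, and the two ends of this gap split it by (i).

(iii) By (i), $Y_i$ is a wheel. Any split $(A,B)$ of $Y_i$ separates $i-1$ from $i+2$. Indeed, if both lie in $A$, then gluing with $\{i-1,i+1\}\mid B$ and $\{i,i+2\}\mid B$ splits $Y$. By Lemma~\ref{l:glue}(iii), replacing $i+2$ by $i$ carries the split to $Y_{i+1}$, and then replacing $i+3$ by $i+1$ carries it to $Y_{i+2}$. Applying the same observation to these two splits, we see that $i-1,i+2,i+3,i+4$ alternate between $A$ and $B$. For $N=5$ this is impossible, as $i+4=i-1$. For $N\ge6$, gluing $\{i+2,i+4\}\mid\{i-1,i+3\}$ with \eqref{e:wheel} splits $Y$.

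(iv) Each of the ten pairs is a side of one of the five relations \eqref{e:wheel}. A second relation with the same side would glue with it to a split of $Y$.
\end{proof}

Denote the output variable of a tournament product by $\infty$, and adjoin it to $T$ as a sink. Put $\tau(i,j)=1$ if $i\to j$, and $\tau(i,j)=0$ otherwise. Let $e$ be the identity of $G$, and put
\[
\delta(ab,cd)=\tau(c,a)-\tau(c,b)-\tau(d,a)+\tau(d,b).
\]

\begin{lemma}\label{l:prod}
In any $\{a,b,c,d\}$-retract of $F_{G,T}$, the pair $\{a,b\}$ is separable if and only if $g^{\delta(ab,cd)}=e$ for all $g\in G'$. Consequently, an $X$-retract of $F_{G,T}$ is irreducible if and only if $X$ is prime.
\end{lemma}

\begin{proof}
The symmetries of $ab\mid cd$ change only the sign of $\delta$, so assume $\infty\notin\{a,b,c\}$. Number the vertices so that $a,b,c$, and $d$ if $d\ne\infty$, come first. Put $p=(x_a,x_b)$ and $q=(x_c,x_d)$. Commutators are central and multiplicative in each argument. Therefore the equation of the retract has the form
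\[
u(p)v(q)\beta(p,q)=e,\qquad
\beta(p,q)=\prod_{i\in\{a,b\},\ j\in\{c,d\}}[x_j,x_i]^{\tau(j,i)}.
\]
Modulo $G'$ we have $u\equiv x_ax_b$ and $v\equiv x_cx_d^{\pm1}\cdot\mathrm{const}$. The minus sign occurs only for $d=\infty$, when $\beta$ does not involve $x_d$.

Let $(p,q)$, $(p',q)$, $(p,q')$ be solutions. Then $u(p')/u(p)=\beta(p,q)/\beta(p',q)$ and $v(q')/v(q)=\beta(p,q)/\beta(p,q')$ lie in $G'$. So $p'\equiv(x_as,x_bs^{-1})$ and $q'\equiv(x_ch,x_dh^{\mp1})$, and all $s,h\in G$ occur. Now
\[
u(p')v(q')\beta(p',q')=\frac{\beta(p,q)\beta(p',q')}{\beta(p',q)\beta(p,q')}=[h,s]^{\delta(ab,cd)},
\]
which proves the criterion. It does not involve the fixed values. Hence a set $A$ that is separable in one $X$-retract satisfies $ab\mid cd$ for all pairs in $A$ and in $X\setminus A$, and gluing gives $A\mid X\setminus A$.
\end{proof}

A \emph{module} of $T$ is a proper set $A$ of at least two vertices such that $\tau(c,\cdot)$ is constant on $A$ for each $c\notin A$. For nonabelian $G$, Lemma~\ref{l:prod} says that $ab\mid c\infty$ exactly when $\tau(c,a)=\tau(c,b)$. So $F_{G,T}$ is then irreducible exactly when $T$ has no module. We will use an elementary fact:
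\begin{itemize}
\item[$(*)$] If $\Delta$ is a cyclic triple and $y\notin\Delta$, then $\Delta$ or some pair $\{x,y\}$ is a module of $\Delta+y$. Hence every tournament on four vertices has a module.
\end{itemize}

Return to an arbitrary $M$. Choose a variable $\infty$ and write $M$ as $x_\infty=f(\bar x)$. After an isotopy we may assume that $f(e,\dots,e,x,e,\dots,e)=x$ in every position, for some $e\in\Sigma$. Let $f_{ab}(x,y)$ be the value of $f$ when $x_a=x$, $x_b=y$ and all other arguments are $e$. Longer lists of indices are read in the same way.

\begin{lemma}\label{l:norm}
{\rm(i)} Let $ad\mid B+\infty$, and let $\bar x,\bar x'$ differ only at $a,d$. If $f$ has equal values on them after the coordinates in $B$ are replaced by $e$, then $f(\bar x)=f(\bar x')$. In particular, $f_{aB}=f_{dB}$.

{\rm(ii)} If $ab\mid c\infty$ and $bc\mid a\infty$, then $f_{abc}(x,y,z)=xyz$ in a group with identity $e$.

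{\rm(iii)} If $ad\mid b\infty$, and $f_{dbc}(x,y,z)=xyz$ and $f_{ca}(z,x)=zx$ in one group, then $f_{abc}(x,y,z)=zxz^{-1}yz$.
\end{lemma}

\begin{proof}
The first claim of (i) is the independence of $P_{\bar u}$ in the proof of Lemma~\ref{l:glue}. For the second, compare $(x_a,x_d)=(x,e)$ with $(e,x)$.

Part (ii) is classical; see \cite[Proposition~2]{KP}. By (i), $f_{ab}=f_{ac}=f_{bc}$, and $f_{abc}(x,y,z)$ equals both $(xy)z$ and $x(yz)$ for this operation.

For (iii), apply (i) to $(x_a,x_d)=(x,e)$ and $(e,zxz^{-1})$, with $x_b=y$ and $x_c=z$. Both values become $zx$ when $y$ is replaced by $e$.
\end{proof}

\section{Proof of the theorem.}\label{s:proof}

Throughout this section $M$ is irreducible, so $V$ is prime. We begin with sufficiency.

\begin{proposition}\label{p:suff}
In each of the cases {\rm(a)--(d)}, $K$ is not $1$-extendable.
\end{proposition}

\begin{proof}
Case (a) is clear, and (b) follows from Lemma~\ref{l:wheel}(ii).

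In case (c), Lemma~\ref{l:prod} and gluing show that $V$ is a wheel with hub $\infty$. By Lemma~\ref{l:wheel}(ii), a prime set of size at least $4$ has an odd number of rim elements. So a prime set of size $k$ contains $\infty$, while a prime set of size $k+1$ does not.

In case (d), $ab\mid cd$ holds exactly when the number of arcs from $\{c,d\}$ to $\{a,b\}$ is even. Reversing all arcs at one vertex preserves these parities. In any five-element set, such reversals make one vertex a sink. The other four have a module by $(*)$, and this module splits the five-element set.
\end{proof}

From now on $K$ is not $1$-extendable. Call a $k$-element set $X$ a \emph{base} if some $X$-retract is equivalent to $K$. Call a nonempty family of prime sets of a common size $\ge4$ \emph{closed} if, for every member $X$, every $y\notin X$ has a twin $x$ in $X$, and $X-x+y$ is again a member.

\begin{proposition}\label{p:base}
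If $X$ is a base, then all $X$-retracts are equivalent to $K$, and every $y\notin X$ lies in a base $X-x+y$. If $k\ge4$, the bases form a closed family.
\end{proposition}

\begin{proof}
Take an $X$-retract equivalent to $K$ and free the variable $y$. The resulting retract $L$ is reducible. Since $K$ is irreducible, the side containing $y$ is a pair $\{x,y\}$. All retracts of $L$ obtained by fixing $x$ or $y$ are therefore equivalent. Changing the fixed values one at a time proves the first sentence.

If $k\ge4$ and $x'\in X-x$, then fixing $x'$ in $L$ gives a reducible retract, so $X-x'+y$ is not a base. Hence $x$ does not depend on $L$, and $xy\mid X-x$.
\end{proof}

In the next three propositions, $\mathcal B$ is any closed family, and its members have size $l<n$. Let $\mathcal B^+$ be the family of prime sets of size $l+2$ that contain a member of $\mathcal B$.

\begin{proposition}\label{p:two}
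The family $\mathcal B^+$ is nonempty.
\end{proposition}

\begin{proof}
Take $X\in\mathcal B$. For $x\in X$, let $C(x)$ consist of $x$ and the variables whose twin is $x$. Choose $x$ with $|C(x)|\ge2$. Since $C(x)$ does not split $V$, gluing shows that
\begin{equation}\label{e:fail}
xy\mid X-x+z
\end{equation}
fails for some $y\in C(x)-x$ and $z\notin X\cup C(x)$. Let $x'\ne x$ be the twin of $z$.

Suppose that $X+y+z$ has a split. One side $A$ meets $X$ in at most one element. If $A=\{y,z\}$, gluing makes $x$ a twin of $z$, which is false. Otherwise uniqueness of twins leaves $A=\{x,y\}$ and $A=\{x',z\}$. The first is \eqref{e:fail}. The second gives $xy\mid x'z$, which glues with $xy\mid X-x$ to \eqref{e:fail}. So $X+y+z$ is prime.
\end{proof}

\begin{proposition}\label{p:wheel}
Every $Y\in\mathcal B^+$ is a wheel with all $Y_i$ in $\mathcal B$. If $\mathcal B$ is the family of bases, then all $Y$-retracts are irreducible.
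\end{proposition}

\begin{proof}
Join $u,v\in Y$ when $Y-u-v\in\mathcal B$. If $v'$ is the twin of $v$ in this set, then $u$ is also joined to $v'$. It has no third neighbour $w$, since $\{v,v'\}$ would split $Y-u-w$. So all degrees are $0$ or $2$, and there is a cycle $\Z_N$ satisfying \eqref{e:wheel}. Let $H=Y\setminus\Z_N$.

If $N$ is odd, gluing gives $\Z_N\mid H$, so $|H|\le1$. Suppose that $N$ is even and $h\in H$. Gluing $\{i-1,i+1\}\mid\{1,h\}$ for $i=3,5,\dots,N-1$ gives $02\mid1h$. With \eqref{e:wheel} for $i=1$, this splits $Y$. Hence $Y$ is a wheel, and $N\ge5$.

Now let the $Y_i$ be bases, and let a $Y$-retract be reducible with sides $A,B$, where $2\le|A|\le|B|$. Each $Y_i$ meets $A$ or $B$ in at most one element. If $|A|=2$, then every pair $\{i,i+1\}$ meets $A$, which is impossible for $N\ge5$. If $|A|\ge3$, then every such pair lies within one side. Then so does the whole rim, which is again impossible.
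\end{proof}

This already shows that $K$ is $2$-extendable when $k\ge4$. To iterate the construction we need $\mathcal B^+$ to be closed, and two small configurations must be set aside. Call a prime four-element set \emph{special} if it can be labelled $\{1,2,3,\infty\}$ so that one of the following holds:
\begin{itemize}
\item[(S1)] with two more variables $0,4$, it forms a wheel with rim $0,1,2,3,4$ and hub $\infty$;
\item[(S2)] one more variable $4$ satisfies $123\mid4\infty$, \ $14\mid3\infty$, \ $34\mid2\infty$ and $24\mid1\infty$.
\end{itemize}

\begin{proposition}\label{p:grow}
Suppose that $l\ge5$, or that no member of $\mathcal B$ is special. Then $\mathcal B^+$ is closed. Consequently, $V$ is a wheel and $n-l$ is even.
\end{proposition}

\begin{proof}
Let $Y\in\mathcal B^+$ and $v\notin Y$. If $l\ge5$, then $N\ge7$. If $l=4$, then $N=6$, since (S1) is excluded. Let $t_j$ be the twin of $v$ in $Y_j$. We claim that if $t_{j-1}\ne t_j$, then
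\begin{equation}\label{e:trans}
(t_{j-1},t_j)=(j+1,j-1),\quad(j-2,j+2),\quad\text{or}\quad(j+2,j-2),
\end{equation}
and that the last possibility requires $N\ge7$.

Take $j=0$, and put $t=t_{-1}$, $t'=t_0$, $R=Y\setminus\{-1,0,1\}$. Since $\{-1,1\}\mid R$, we have $t=1$ if and only if $t'=-1$. So let $t,t'$ be distinct elements of $R$. Gluing gives $tt'\mid R-t-t'$.

If $l\ge6$, then $R\setminus\{2\}$ and $R\setminus\{-2\}$ are prime by two applications of Lemma~\ref{l:wheel}(iii), and each has at least four elements. Neither can contain both $t$ and $t'$. Hence $\{t,t'\}=\{2,-2\}$.

If $l\le5$, let $w$ be the twin of $-1$ in $(R-t)\cup\{1,v\}\in\mathcal B$. If $w=v$, gluing gives $\{-1,t\}\mid R-t$, a split of $Y_0$. If $w=1$, gluing with $\{-1,1\}\mid R$ gives $\{-1,1\}\mid vt$. Gluing this with $vt\mid Y_{-1}-t$ gives $t'=t$. Therefore $w\in R-t$, and
\begin{equation}\label{e:w}
\{-1,w\}\mid(R-t-w)\cup\{1,v\}.
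\end{equation}
The reflection $i\mapsto-i$ interchanges the roles of $t$ and $t'$.

\underline{Case $l=5$}. Here $-1=6$ and $R=\{2,3,4,5\}$. We apply Lemma~\ref{l:wheel}(iv) to the wheels $Y_i$. If $t=3$, then $Y_0$ forces $w=5$, and \eqref{e:w} gives $56\mid14$, which is impossible in $Y_2$. If $t=4$, then $w=2$ and $26\mid13$, which is impossible in $Y_4$. By reflection, $\{t,t'\}=\{2,5\}$.

\underline{Case $l=4$}. Here $-1=5$ and $R=\{2,3,4\}$. Suppose $t=3$. If $w=4$, then $45\mid12$ and $04\mid12$ give the split $05\mid12$ of $Y_3$. If $w=2$, then $25\mid14$. Decrease all labels by one and rename the new $0$ as $\infty$; this relation and \eqref{e:wheel} then give (S2). Thus $t\ne3$, and likewise $t'\ne3$.

It remains to exclude $(t,t')=(2,4)$. Here $w\ne3$, since $35\mid14$ and $35\mid012$ would split $Y$. So \eqref{e:w} reads $45\mid13v$, and reflection gives $12\mid35v$. We also have $v2\mid134$, \ $v4\mid235$ and $15\mid234$. These five relations define a wheel with rim $v,5,2,4,1$ and hub $3$. So $Y_{-1}=\{1,2,3,4\}$ satisfies (S1), a contradiction. The claim is proved.

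We now find a twin of $v$ in $Y$. Suppose that $(t_{j-1},t_j)=(j-2,j+2)$ for some $j$. Gluing with \eqref{e:wheel} gives
\[
vj\mid Y\setminus\{j-2,j-1,j\},\qquad vj\mid Y\setminus\{j,j+1,j+2\}.
\]
Since $|Y|\ge6$, these glue to $vj\mid Y-j$.

Suppose that this never happens. We show that $t_j=t_{j+2}$ for some $j$. This is clear if the sequence is constant. Otherwise choose $j$ with $t_{j-1}\ne t_j$. Then $t_j=j-1$, or $N\ge7$ and $t_j=j-2$. By \eqref{e:trans}, a change in one of the next two steps would require $t_j\in\{j+2,j+3\}$, or $N\ge7$ and $t_j=j+4$. Neither holds. Now, with $t=t_j=t_{j+2}$, the relations $vt\mid Y_j-t$ and $vt\mid Y_{j+2}-t$ glue to $vt\mid Y-t$.

So $v$ has a twin $t$ in $Y$. The prime set $Y-t+v$ contains a member of $\mathcal B$: it contains $Y_t$ if $t$ is on the rim, and $Y_0-t+v$ if $t$ is the hub. Hence $\mathcal B^+$ is closed. Its members have size at least $6$, so the argument can be repeated until the size reaches $n$.
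\end{proof}

The next two propositions treat special sets. We use $f$, normalized as in Lemma~\ref{l:norm}.

\begin{proposition}\label{p:group}
If $\{1,2,3,\infty\}$ is special, then $f_{132}(x,y,z)=xyz[z,x]$ in a group $G$ with central commutators.
\end{proposition}

\begin{proof}
Put $\varphi(x,y,z)=zxz^{-1}yz$. Under (S1), Lemma~\ref{l:norm}(ii) gives $f_{i,i+2,i+4}=xyz$ for all $i\in\Z_5$. The groups for $i$ and $i+2$ share the operation $f_{i+2,i+4}$, so all the groups coincide. Lemma~\ref{l:norm}(iii) with $(a,b,c,d)=(2,1,3,4)$ and $(1,0,2,3)$ gives $f_{213}=f_{102}=\varphi$. Also $f_{102}=f_{132}$, because $03\mid12\infty$.

Under (S2), the same reasoning shows that $f_{413}$, $f_{432}$ and $f_{421}$ are the product $xyz$ in one group. Lemma~\ref{l:norm}(iii) with $(2,1,3,4)$ and $(1,3,2,4)$ again gives $f_{213}=f_{132}=\varphi$.

By definition $f_{132}(x,y,z)=f_{213}(z,x,y)$, so in both cases
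\[
zxz^{-1}yz=yzy^{-1}xy.
\]
With $g=yzy^{-1}$, the right side is $gxg^{-1}yz$. Hence $g$ and $z$ induce the same inner automorphism, and $[y,z]$ is central. Finally $\varphi(x,y,z)=[z,x]xyz$.
\end{proof}

\begin{proposition}\label{p:rec}
Let $\{1,2,3,\infty\}$ be special. Let $\cC$ consist of the triples $\Delta$ such that $\Delta+\infty$ is reached from this set by exchanges that keep $\infty$. Suppose that, for each $\Delta\in\cC$, every variable outside $\Delta+\infty$ has a twin in it. Then $f=F_{G,T}$ for a tournament $T$ on $V-\infty$.
\end{proposition}

\begin{proof}
In this proof, ``triple'' means a member of $\cC$. The family is \emph{connected}: any two triples are joined by a sequence in which neighbours share two elements.

\underline{Step 1}. \emph{The triples cover $V-\infty$.} Let $U$ be their union. A variable $v\notin U+\infty$ has twin $\infty$ in every $\Delta+\infty$, so $\Delta\mid v\infty$. Gluing gives $U\mid V\setminus U$. Since $V$ is prime, there is no such $v$.

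\underline{Step 2}. Let $\Lambda(u)$ be the set of pairs $P$ with $P+u\in\cC$. \emph{Distinct variables of $V-\infty$ have distinct sets $\Lambda(u)$.}

Suppose that $C=\{u:\Lambda(u)=\Lambda\}$ has at least two elements. No pair in $\Lambda$ meets $C$. Take distinct $u,v\in C$, and let $Z$ be the set of $w\notin C+\infty$ for which $uv\mid w\infty$ fails. It suffices to prove $Z=\emptyset$, for then gluing shows that $C$ splits $V$.

Let $P\in\Lambda$. The twin of $v$ in $P+u+\infty$ is $u$, so $uv\mid P+\infty$. Thus no pair in $\Lambda$ meets $Z$. Suppose $w\in Z$, and consider its twins in $P+u+\infty$ and $P+v+\infty$. Neither lies in $P$, since $w$ is in no pair of $\Lambda$. They are not both $\infty$, since gluing would give $uv\mid w\infty$. So one of them is $u$ or $v$, and $P\in\Lambda(w)$. Hence $\Lambda\subseteq\Lambda(w)$.

As $w\notin C$, some triple through $w$ contains no pair of $\Lambda$. Consider any triple $\Delta$ that meets $Z$ and contains no pair of $\Lambda$. It is disjoint from $C$, and both $u$ and $v$ have twin $\infty$ in $\Delta+\infty$. So $\Delta\mid uv\infty$. If $uv\mid w'\infty$ held for one $w'\in\Delta$, it would hold for all of them by gluing. Therefore $\Delta\subseteq Z$. A neighbouring triple has two elements in $Z$, so it too contains no pair of $\Lambda$. By connectedness all triples lie in $Z$, contrary to Step~1.

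\underline{Step 3}. \emph{Any two variables of $V-\infty$ can be named $a,b$ so that some triple contains $b$ and an element of $E=\{a\}\cup\{a':aa'\mid b\infty\}$.}

Suppose that this fails for the order $a,b$. Let a triple $\Delta$ meet $E$, so that $b\notin\Delta$. If the twin of $b$ in $\Delta+\infty$ is $\infty$, then $\Delta\subseteq E$ by gluing. If it is $x\in\Delta$, then $\Delta-x+b$ is a triple, and so $\Delta\cap E=\{x\}$. Thus a triple with two elements in $E$ lies in $E$. By connectedness and Step~1 applied to $b$, no triple lies in $E$. So the twin of $b$ is $a$ whenever $a\in\Delta$, and $\Lambda(a)\subseteq\Lambda(b)$. Failure for both orders contradicts Step~2.

\underline{Step 4}. By Proposition~\ref{p:group} and Lemma~\ref{l:norm}(i), the restriction of $f$ to each triple, suitably ordered, is $xyz[z,x]$. By Step~3 and the same lemma, each $f_{ab}(x,y)$ is $xy$ or $yx$. Put $a\to b$ in the first case and $b\to a$ in the second, choosing arbitrarily if $G$ is abelian. This defines $T$; let $F=F_{G,T}$. A relation $ad\mid b\infty$ for $f$ implies $f_{ab}=f_{db}$, so by Lemma~\ref{l:prod} it also holds for $F$.

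Call $S\subseteq V-\infty$ \emph{good} if $f=F$ on all words that equal $e$ outside $S$. Sets of size at most two are good, and so are triples from $\cC$. We show by induction on $|S|$ that all sets are good. Let $|S|\ge3$.

First, \emph{if $a,b\in S$, $ad\mid b\infty$, and $S-a+d$ is good, then $S$ is good.} Indeed, let $\bar x$ equal $e$ outside $S$. Form $\bar x'$ by replacing $x_a$ by $e$ and adjusting $x_d$, so that $f$ agrees on $\bar x$ and $\bar x'$ after $x_b$ is replaced by $e$. After that replacement both words have fewer than $|S|$ entries different from $e$, so $F$ agrees on them too. Lemma~\ref{l:norm}(i), for $f$ and for $F$, gives $f(\bar x)=f(\bar x')=F(\bar x')=F(\bar x)$.

In particular, $S$ is good if some three of its elements satisfy $ad\mid b\infty$. Suppose that none do. By Step~3 and the last paragraph, it suffices to treat sets $S$ of this kind that contain two elements $a,b$ of a triple $\{a,b,d\}$. Take $c\in S-a-b$. If $c\ne d$, its twin in $\{a,b,d,\infty\}$ is not $a$, $b$ or $\infty$, since each would give a relation of the excluded form. So $\{a,b,c\}\in\cC$. A fourth element of $S$ would have a twin in $\{a,b,c,\infty\}$, again giving such a relation. Hence $S=\{a,b,c\}$, which is good.
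\end{proof}

\begin{proposition}\label{p:four}
If $k\ge4$, then one of {\rm(b)--(d)} holds.
\end{proposition}

\begin{proof}
\underline{Case 1}: no base is special. By Proposition~\ref{p:grow}, $V$ is a wheel and $n-k$ is even. If there is no hub, we have (b). Otherwise let $\infty$ be the hub; then $n$ and $k$ are even. By Lemma~\ref{l:wheel}(iii), $\{1,2,3,\infty\}$ is prime and satisfies (S1).

Put the circular tournament on the rim. By Lemma~\ref{l:wheel}(i), $ab\mid c\infty$ whenever $\tau(c,a)=\tau(c,b)$. So, by $(*)$ and gluing, every outside variable has a twin in a prime set $\Delta+\infty$ with $\Delta$ cyclic, and exchanges that keep $\infty$ keep $\Delta$ cyclic. As $\{1,2,3\}$ is cyclic, Proposition~\ref{p:rec} gives $f=F_{G,T}$ for some $T$. The group $G$ is nonabelian, since $M$ is irreducible.

In $T$, by Lemma~\ref{l:prod}, $\tau(c,\cdot)$ is constant on $\{c+1,c+3,\dots,c-2\}$ and on $\{c+2,c+4,\dots,c-1\}$. The two constants differ, since otherwise $\{c-1,c+1\}$ splits $V$. So $c-1\to c$ if and only if $c\to c+1$. Hence $T$ is circular, up to the reflection $i\mapsto-i$, and we have (c).

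\underline{Case 2}: some base is special, so $k=4$. By Propositions~\ref{p:base} and~\ref{p:rec}, $f=F_{G,T}$. Here $G$ is nonabelian, $T$ has no module, and $T$ has at least five vertices by Proposition~\ref{p:two}. The bases containing $\infty$ are exactly the sets $\Delta+\infty$ with $\Delta$ cyclic. Suppose that (d) fails. Since $|\delta|\le2$, a relation $ab\mid cd$ then holds only if $\delta(ab,cd)=0$.

Suppose that a vertex $v$ has arcs to all three vertices of a cyclic triple. By the argument of Step~1 above, exchanges lead from this triple to one containing $v$. On the way we meet cyclic triples $\{a,b,c\}$ and $\{a',b,c\}$ such that $v$ has arcs to $a,b,c$ but not to $a'$. As the second triple is cyclic, $a'\ne v$, and so $a'\to v$.

The twin of $v$ in $\{a,b,c,\infty\}$ is $\infty$, so $X=\{v,a,b,c\}$ is a base. Let $x$ be the twin of $a'$ in $X$. Then $\tau(u,a')-\tau(u,x)$ is constant for $u\in X-x$. If $x=v$, it takes both values $0$ and $1$ on $\{b,c\}$. If $x\ne v$, it is $-1$ at $v$ and is nonnegative at the successor of $x$ in $\{a,b,c\}$. This is a contradiction.

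Reversing the arcs of $T$ only changes the sign of $\delta$. So, in the same way, no vertex receives arcs from a whole cyclic triple. By a theorem of Gnanvo and Ille \cite{GI} and Lopez and Rauzy \cite{LR} (see also \cite[Section~3.3]{Liu}), a tournament on at least five vertices with no module and with neither of these two configurations is circular. So (c) holds.
\end{proof}

It remains to consider binary retracts.

\begin{proposition}\label{p:three}
If $k=3$, then {\rm(a)} holds and $K$ is $2$-extendable.
\end{proposition}

\begin{proof}
For any choice of $\infty\in V$, define a graph $\Gamma$ on $V-\infty$ by joining $a,b$ when $\{a,b,\infty\}$ is a base. It has an edge by Proposition~\ref{p:base}. We have the following rule.
\begin{itemize}
\item[(R)] If $ab$ is the only edge, or the only non-edge, on $\{a,b,c\}$, then $ab\mid c\infty$. Moreover, neither $\{a,c\}$ nor $\{b,c\}$ is separable in any $\{a,b,c,\infty\}$-retract.
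\end{itemize}
Indeed, these retracts are reducible, since the set contains a base. If $\{a,c\}$ were separable in one of them, then fixing $a$ and fixing $c$ would give equivalent retracts. But exactly one of $bc,ab$ is an edge. The pair $\{b,c\}$ is excluded in the same way.

By (R) and gluing, if $\Gamma$ were disconnected, a component with an edge would split $V$. So $\Gamma$ is connected. Likewise its complement is connected, unless $\Gamma$ is complete.

Suppose that some retract of size $4$ is irreducible, and choose $\infty$ among its variables. Call an independent triple $\Delta$ of $\Gamma$ \emph{free} if $\Delta+\infty$ is prime. The other three variables form a free triple $\{a,b,c\}$. Let $D$ be the set of its common neighbours.

No vertex $d$ has exactly two neighbours in a free triple: if they were $a,b$, then $ad\mid c\infty$ and $bd\mid c\infty$ would give $ab\mid c\infty$. So $D$ is also the set of common neighbours of $b$ and $c$. If $a$ is the only neighbour of $d$ in the triple, then (R) makes $a$ the twin of $d$. Thus $\{d,b,c\}$ is free, with the same $D$. Continuing along paths, we see that the component of $a$ in $\Gamma-D$ avoids $b,c$ and is completely joined to $D$. The same holds with $a,b,c$ permuted. In particular, $D\ne\emptyset$.

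Let $U$ be the union of all components of $\Gamma-D$ that are completely joined to $D$. There are at least three of them. We show that $U\mid w\infty$ for each $w\notin U+\infty$. If $w\in D$, apply (R) to pairs from different components of $U$ and glue. Otherwise $w$ lies in a component $C$ of $\Gamma-D$ that has a vertex $w'$ not adjacent to some $d\in D$. By (R), $ud\mid w'\infty$ for all $u\in U$, so $U\mid w'\infty$. Applying (R) to the edges of $C$ gives $C\mid u\infty$ for all $u\in U$, so $C\mid U$. Gluing at $w'$ gives $U\mid w\infty$. Hence $U$ splits $V$, a contradiction. This proves (a); in particular, $n\ge5$.

By \cite[Lemma~1]{KP}, a quasigroup of size at least $6$ is reducible if all its retracts of sizes $4$ and $5$ are reducible. So $M$ has an irreducible retract of size $5$, possibly itself. If all three-element sets are bases, we are done.

Otherwise choose $\infty$ in a three-element set that is not a base. Then $\Gamma$ and its complement are both connected. Such a graph on at least two vertices has an induced path $a,b,c,d$ \cite{Sei}. By (R), the only separations in the four-element subsets of $\{a,b,c,d,\infty\}$ that contain $\infty$ are
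\[
ac\mid b\infty,\qquad ab\mid d\infty,\qquad cd\mid a\infty,\qquad bd\mid c\infty.
\]
A pair separable in an $\{a,b,c,d,\infty\}$-retract would occur at least twice in this list. None does, so these retracts are irreducible. Their variables include the base $\{a,b,\infty\}$.
\end{proof}

Theorem~\ref{th} follows from Propositions~\ref{p:suff}, \ref{p:four} and~\ref{p:three}, together with the observation after Proposition~\ref{p:wheel}.

\section{Proofs of the corollaries.}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:dec}]
Let $K$ be an $X$-retract. If $M$ is reducible, one side $A$ of a split meets $X$ in at most one variable. Keep one variable of $A$ free, namely the one in $X$ if there is one, and fix the rest of $A$ as in $K$. The resulting retract $M'$ has $K$ as a retract, and $M\langle\bar z\rangle\Leftrightarrow M'\langle q(\bar z_A),\bar z_{V\setminus A}\rangle$ for a quasigroup $q$. Repeat until an irreducible $W$ is reached. If $W\ne K$, apply Theorem~\ref{th} to $W$ and $K$.
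\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:chain}]
For prime order, (c) and (d) are impossible, since $G$ would be abelian. Each of (a) and (b) gives an irreducible retract of some size $s\ge5$ that has no irreducible retract of size $s-1$. This contradicts the result of \cite{KP} for prime orders. So, under either hypothesis, Theorem~\ref{th} gives a $1$-extension at every step up to $M$. Choosing the equivalent copies from $M$ downwards makes the chain nested.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:spec}]
Let $S$ be the set of sizes $\ge3$ of irreducible retracts. It contains $3$ and $n=r+1$. By Theorem~\ref{th}, it does not omit two consecutive numbers between them. If $M$ is a ring, Lemma~\ref{l:wheel}(ii) therefore gives the fourth set.

Let $M=F_{G,T}$ with $T$ circular. By Lemmas~\ref{l:wheel} and~\ref{l:prod}, all even sizes from $4$ to $n$ occur, and a prime set of odd size $\ge5$ lies in the rim. If $G'$ has exponent $2$, reverse in turn all arcs at each of $1,3,\dots,N-2$, as in Proposition~\ref{p:suff}. The rim becomes transitive, so it has no prime subset of size $\ge4$, and we get the fourth set.

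If $G'$ does not have exponent $2$, the rim is prime. Indeed, a split of it would either separate some element from both its neighbours or have all runs of length at least two. It would thus give $\{i,i+2\}\mid\{i+1,c\}$ for some $c$, or $\{i,i+1\}\mid\{i+2,i+3\}$. The values of $\delta$ here are $-1$ and $2$, so neither relation holds. By Lemma~\ref{l:wheel}(iii) all odd sizes occur, and we get $I$.

For all other $M$, Theorem~\ref{th} allows $S$ to omit only $4$ or $5$, and not both. The examples are in Appendix~A.
\end{proof}

\section*{Appendix A. Examples}

Let $r\ge5$, and let $Q_8$ be the quaternion group, so that $|Q_8'|=2$.

1) Irreducible $r$-ary quasigroups exist for every order at least $4$ \cite[Theorem~2]{KPS}. By Corollary~\ref{c:chain}, those of order $5$ have the set of arities $I$.

2) On $\Z_2^2$ take the operation
\[
\big((a_i,b_i)\big)_{i=1}^r\mapsto\Big(\sum_i a_i,\ \sum_i b_i+\sum_{i<r}a_ia_{i+1}\Big).
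\]
Its graph is the path $1,\dots,r$ with an isolated vertex $\infty$. By \cite[Lemma~1 and Section~3]{KroSw}, an $X$-retract is reducible exactly when $X$ has a partition into two parts of size $\ge2$ with an even number of edges between any pair in one part and any pair in the other. For $|X|=4$ such a partition exists, since the three edge counts have an even sum. For $X=\{1,\dots,m,\infty\}$ with $m\ge4$ it does not, since every proper set of at least two vertices of this path has an outside vertex adjacent to some but not all of it. So the set of arities is $I\setminus\{3\}$, and (a) occurs.

3) Let $T$ have the arcs $i\to i+1$, and $j\to i$ for $j\ge i+2$. Its first $m$ vertices span a cyclic triple for $m=3$, and a tournament with no module for $m\ge5$. To see the latter, note that a module must contain $1$ and $m$, since otherwise the vertex just outside its range distinguishes its extreme elements. Each gap in the module must then start at $2$ and end at $m-1$, and $3$ distinguishes $1$ from $m$. So $F_{Q_8,T}$ satisfies (d) and has the set of arities $I\setminus\{4\}$.

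4) For even $r$, the irreducible quasigroups of order $4$ in \cite{KroEx} are rings, by Theorem~2(b) there. For odd $r$, take $F_{Q_8,T}$ with $T$ circular; this tournament has no module \cite{ST}. These examples give (b) and (c), and both have the fourth set of arities.

\section*{Appendix B. Notation list}

\begin{itemize}
\item $V$ is the set of variables of $M$; $n=|V|$ is the size and $r=n-1$ the arity.
\item $X+y=X\cup\{y\}$ and $X-y=X\setminus\{y\}$.
\item $A\mid B$ means that $A$ is separable in every $(A\cup B)$-retract.
\item $Y_i=Y\setminus\{i,i+1\}$ for a wheel $Y$ with rim $\Z_N$.
\item $\infty$ is the output variable; $f_{ab}$ and $f_{abc}$ are restrictions of the normalized operation.
\item $F_{G,T}$ is the tournament product; $\tau$ and $\delta$ are defined before Lemma~\ref{l:prod}.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BK} E.~A. Bespalov, D.~S. Krotov, On one test for the switching separability of graphs modulo $q$, Sib. Math. J. 57 (2016) 7--17; arXiv:1412.2947.

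\bibitem{CS} M. Chudnovsky, P. Seymour, Growing without cloning, SIAM J. Discrete Math. 26 (2012) 860--880.

\bibitem{ER} A. Ehrenfeucht, G. Rozenberg, Primitivity is hereditary for 2-structures, Theoret. Comput. Sci. 70 (1990) 343--358.

\bibitem{Gal} T. Gallai, Transitiv orientierbare Graphen, Acta Math. Acad. Sci. Hungar. 18 (1967) 25--66.

\bibitem{GI} C. Gnanvo, P. Ille, La reconstruction des tournois sans diamant, Z. Math. Logik Grundlag. Math. 38 (1992) 283--291.

\bibitem{Kro} D.~S. Krotov, On reducibility of $n$-ary quasigroups, Discrete Math. 308 (2008) 5289--5297; arXiv:math/0607284.

\bibitem{KroEx} D.~S. Krotov, On irreducible $n$-ary quasigroups with reducible retracts, European J. Combin. 29 (2008) 507--513; arXiv:math/0607785.

\bibitem{KroSw} D.~S. Krotov, On a connection between the switching separability of a graph and that of its subgraphs, J. Appl. Ind. Math. 5 (2011) 240--246; arXiv:1104.0003.

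\bibitem{KP4} D.~S. Krotov, V.~N. Potapov, $n$-Ary quasigroups of order 4, SIAM J. Discrete Math. 23 (2009) 561--570.

\bibitem{KP} D.~S. Krotov, V.~N. Potapov, On connection between reducibility of an $n$-ary quasigroup and that of its retracts, Discrete Math. 311 (2011) 58--66; arXiv:0801.0055.

\bibitem{KPS} D.~S. Krotov, V.~N. Potapov, P.~V. Sokolova, On reconstructing reducible $n$-ary quasigroups and switching subquasigroups, Quasigroups Related Systems 16 (2008) 55--67; arXiv:math/0608269.

\bibitem{Liu} G. Liu, Various theorems on tournaments, senior thesis, Princeton University, 2012; arXiv:1207.0237.

\bibitem{LR} G. Lopez, C. Rauzy, Reconstruction of binary relations from their restrictions of cardinality 2, 3, 4 and $(n-1)$, I, Z. Math. Logik Grundlag. Math. 38 (1992) 27--37.

\bibitem{ST} J.~H. Schmerl, W.~T. Trotter, Critically indecomposable partially ordered sets, graphs, tournaments and other binary relational structures, Discrete Math. 113 (1993) 191--205.

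\bibitem{Sei} D. Seinsche, On a property of the class of $n$-colorable graphs, J. Combin. Theory Ser. B 16 (1974) 191--193.

\end{thebibliography}

\end{document}
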